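# Positivity of the Lawrence–Krammer Pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Lawrence–Krammer representation of the braid group, taken over the ordered field $\mathbb R((t))$ with $0<q<1$, preserves a convex cone containing no line. The extreme rays of the cone correspond to the arcs joining two punctures. The pairing of two arcs is never negative, and it vanishes exactly when the arcs are disjoint. We also show that the generalized Burau representation $\bar\beta^1_{\ell,2,2}$ of Cohen and Suciu is unfaithful for $\ell\ge 6$.

## Introduction

Cohen and Suciu [4] constructed representations of the braid group $B_\ell$ from the twisted homology of the groups $P_{n,\ell}=\ker(P_n\to P_\ell)$, which are iterated semidirect products of free groups. Homological representations of this kind go back to Lawrence [8]. Bigelow [2] and Krammer [7] later proved that one of Lawrence's representations is faithful. It follows that the group of any fiber-type arrangement is linear, see [3].

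The Lawrence–Krammer representation $\rho$ depends on two parameters, $q$ and $t$. Krammer's proof allows any real $q\in(0,1)$, but requires $t$ to be an indeterminate. The problem behind this paper is whether $t$ can be taken to be a small real number, independent of the braid. If so, braid groups and fiber-type arrangement groups should embed in $\mathrm{GL}(N,\mathbb Z)$. **We do not solve this problem.** We prove a positivity theorem for infinitesimal $t$, and explain in Remark 3.3 what uniform version would be needed.

Krammer observed that *positive* braids have nonnegative matrices at $t=0$. Our main result is a positivity property of the whole group. To each half twist $a\in B_n$ we attach a vector $x_a$ and a linear form $\phi_a$, each defined up to a positive factor in $\mathbb R((t))$. We show that
$$\phi_a(x_b)\ge 0$$
for all half twists $a$ and $b$, with equality if and only if they are distinct and commute (Theorem 2.4). Thus the pairing behaves like a geometric intersection number, rather than an algebraic one. The vectors $x_a$ span the extreme rays of a $B_n$-invariant cone (Theorem 3.1). As a consequence, the matrix of a braid is never a positive linear combination of the matrices of other braids, apart from its central multiples (Corollary 3.2).

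The closest earlier results are Krammer's theorem on half-permutations, which is our main tool, the convexity properties in [7, §6], and Bigelow's theorem that the pairing of a fork with a noodle detects essential intersections [2]. Scherich [10] found real specializations with discrete image. These results do not give the sign of the pairing of two arbitrary arcs.

In section 4 we return to the representations of [4]. The representation $\bar\beta^1_{6,2,2}$ detects the Long–Paton element of the Burau kernel [4, Remark 5.4], so one might hope that it is faithful. We show that it is not, and neither is $\bar\beta^1_{\ell,2,2}$ for any $\ell\ge6$ (Theorem 4.2).

*Conventions.* In sections 1–3 we fix $n\ge3$ and a real number $q$ with $0<q<1$. Braids act on the left, and we write $gv$ for $\rho(g)v$. The field $K=\mathbb R((t))$ is ordered by the sign of the lowest coefficient. We write $B_n^+$ for the monoid of positive braids, $|\beta|$ for the word length of $\beta\in B_n^+$, and $\Delta$ for the positive half twist on all $n$ strings.

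## 1. The Representation

In this section, we recall what we need from [7], and define the pairing.

**1.1.** Let $V$ be the $K$-vector space with basis $\{x_{ij}\mid 1\le i<j\le n\}$, and write $x_k=x_{k,k+1}$. The representation $\rho:B_n\to \mathrm{GL}(V)$ is given by
$$
\begin{aligned}
\sigma_k x_{k}&=tq^2x_{k},\\
\sigma_k x_{ik}&=(1-q)x_{ik}+qx_{i,k+1} && (i<k),\\
\sigma_k x_{i,k+1}&=x_{ik}+tq^{k-i+1}(q-1)x_k && (i<k),\\
\sigma_k x_{kj}&=qx_{k+1,j}+tq(q-1)x_k && (k+1<j),\\
\sigma_k x_{k+1,j}&=x_{kj}+(1-q)x_{k+1,j} && (k+1<j),\\
\sigma_k x_{ij}&=x_{ij} && (j<k \text{ or } k+1<i),\\
\sigma_k x_{ij}&=x_{ij}+tq^{k-i}(q-1)^2x_k && (i<k<k+1<j).
\end{aligned}
$$
By [7, §3], we have $\Delta x_{n+1-j,\,n+1-i}=tq^{i+j-1}x_{ij}$. In particular, $\Delta^2$ acts by the positive scalar $t^2q^{2n}$.

Put $s_k=\sigma_k^{-1}\Delta\in B_n^+$. Then
$$
s_kx_{n-k}=q^{2k-2}x_k,\qquad s_ks_{n-k}=\Delta^2\sigma_k^{-2}. \tag{1.2}
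$$

A nonzero $v\in V$ can be written uniquely as $v=t^d(\bar v+tw)$, where $\bar v\neq0$ has real coordinates and $w$ has coordinates in $\mathbb R[[t]]$. We call $d=\operatorname{val}(v)$ the *valuation* of $v$, and $\bar v$ its *leading coefficient*. We put $\operatorname{val}(0)=\infty$.

**1.3.** Let $R$ be the set of pairs $(i,j)$ with $1\le i<j\le n$. A subset $A\subset R$ is a *half-permutation* if $(i,j),(j,k)\in A$ implies $(i,k)\in A$.

The matrix of $\beta\in B_n^+$ has entries in $\mathbb R[t]$, and is nonnegative at $t=0$. Let $u$ be a nonnegative real vector, and let $A$ be the set of its vanishing coordinates. The set of vanishing coordinates of $(\beta u)|_{t=0}$ depends only on $\beta$ and $A$. We denote it by $\beta A$.

A braid is *simple* if it divides $\Delta$ in $B_n^+$. Simple braids correspond to permutations, and hence to their (left) inversion sets in $R$. Let $LF(\beta)$ denote the greatest simple left divisor of $\beta\in B_n^+$.

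**Theorem 1.4** (Krammer [7, §4]; see also [11]). *Every half-permutation $A$ contains a greatest inversion set. Let $GB(A)$ be the corresponding simple braid. For each $\beta\in B_n^+$, the set $\beta A$ is a half-permutation, and*
$$GB(\beta A)=LF(\beta\cdot GB(A)).$$

We apply this to the set $A_k=R\setminus\{(k,k+1)\}$ of vanishing coordinates of $x_k$. It is the inversion set of $s_k$. Thus $GB(A_k)=s_k$, while $GB(R)=\Delta$.

**Corollary 1.5.** *Let $\beta\in B_n^+$.*

1. *If $\operatorname{val}(\beta x_i)>0$, then $\beta\in B_n^+\sigma_i$.*
2. *If $(\beta x_i)|_{t=0}$ is a nonzero multiple of $x_j$, then $s_j^{-1}\beta s_i\in B_n^+$.*

*Proof.* In the first case $\beta A_i=R$, so $LF(\beta s_i)=\Delta$. Since $\Delta B_n^+=B_n^+\Delta$, there is a $\gamma\in B_n^+$ with $\beta s_i=\gamma\Delta=\gamma\sigma_is_i$. Hence $\beta=\gamma\sigma_i$.

In the second case $\beta A_i=A_j$, so $LF(\beta s_i)=s_j$. ∎

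**1.6.** The formulas in 1.1 show that $(\sigma_k-1)(\sigma_k+q)$ vanishes on $V/Kx_k$. Since $1$, $-q$ and $tq^2$ are distinct, $\sigma_k$ is diagonalizable, and its $tq^2$-eigenspace is $Kx_k$. Thus every $v\in V$ has a unique decomposition
$$
v=\phi_k(v)\,x_k+v'+v'',\qquad \sigma_kv'=v',\quad \sigma_kv''=-qv'', \tag{1.7}
$$
which defines a linear form $\phi_k$.

A *half twist* is a conjugate $a=g\sigma_kg^{-1}$ of a generator. Half twists correspond bijectively to isotopy classes of simple arcs joining two punctures of the disk. We use two standard facts, see [5]:

* Two distinct half twists commute if and only if their arcs can be made disjoint, endpoints included.
* If $a^{2m}=b^{2m}$ for some $m\ne0$, then $a=b$. Indeed, $a^2$ is the Dehn twist about the boundary of a neighborhood of the arc of $a$.

For $a=g\sigma_kg^{-1}$, set
$$x_a=gx_k,\qquad \phi_a=\phi_k\circ g^{-1}.$$
Then $x_a$ spans the $tq^2$-eigenspace of $a$, and $v\mapsto\phi_a(v)x_a$ is the projection onto it along the other eigenspaces. A different choice of $(g,k)$ therefore replaces $(x_a,\phi_a)$ by $(cx_a,c^{-1}\phi_a)$ for some $c\in K^*$. Lemma 2.1 will show that $c>0$.

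## 2. The Positivity Theorem

In this section, we determine the sign of $\phi_a(x_b)$. We first show that Krammer's positivity extends from the monoid to the group, provided we restrict attention to the orbits of the vectors $x_i$.

**Lemma 2.1.** *For every $g\in B_n$ and every $i$, there are $c>0$ in $K$ and $\beta\in B_n^+$ such that*
$$gx_i=c\,\beta x_i,\qquad g\sigma_ig^{-1}=\beta\sigma_i\beta^{-1},\qquad \operatorname{val}(\beta x_i)=0.$$
*In particular, the leading coefficient of $gx_i$ is a nonnegative vector.*

*Proof.* Choose $m$ so that $\Delta^{2m}g\in B_n^+$, and write $\Delta^{2m}g=\beta\sigma_i^r$ with $\beta\in B_n^+$ and $r\ge0$ maximal. The first two equalities hold with $c=(tq^2)^r(t^2q^{2n})^{-m}$.

By maximality, $\beta\notin B_n^+\sigma_i$. So $\operatorname{val}(\beta x_i)=0$ by Corollary 1.5(1). The leading coefficient of $\beta x_i$ is then $(\beta x_i)|_{t=0}$, which is nonnegative. ∎

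**Definition 2.2.** Two nonzero vectors $v,w\in V$ are *equivalent* if, for every $g\in B_n$, the vectors $gv$ and $gw$ have the same valuation and the same leading coefficient.

This relation is preserved by the action of $B_n$, and by multiplying both vectors by the same nonzero scalar.

**Lemma 2.3.** *Let $b$ and $b'$ be half twists. If $x_b$ is equivalent to a multiple of $x_{b'}$, then $b=b'$.*

*Proof.* After conjugating, we may assume that $b=\sigma_j$. By Lemma 2.1, we may write $b'=\beta\sigma_i\beta^{-1}$ with $\beta\in B_n^+$ and $\operatorname{val}(\beta x_i)=0$. The hypothesis then gives the following statement.

> $(\ast)$ The braid $\beta$ is positive, and $\beta x_i$ is equivalent to $ux_j$ for some unit $u$ of $\mathbb R[[t]]$.

We claim that if $(\ast)$ holds for $(\beta,i,j)$, then it holds for $(\beta_1,n-i,n-j)$, where $\beta_1=s_j^{-1}\beta s_i$. Indeed, $(\beta x_i)|_{t=0}$ is a nonzero multiple of $x_j$, so $\beta_1$ is positive by Corollary 1.5(2). By (1.2), the vector
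$$\beta_1x_{n-i}=q^{2i-2}s_j^{-1}\beta x_i$$
is equivalent to $q^{2i-2}u\,s_j^{-1}x_j=q^{2i-2j}u\,x_{n-j}$. This proves the claim.

Apply the claim $2m$ times. By (1.2) and the centrality of $\Delta^2$, the braid
$$(s_js_{n-j})^{-m}\beta(s_is_{n-i})^m=\sigma_j^{2m}\beta\sigma_i^{-2m}$$
is positive for every $m\ge0$. All these braids have exponent sum $|\beta|$, and only finitely many positive braids do. So two of them coincide, and $\sigma_j^{2m}\beta\sigma_i^{-2m}=\beta$ for some $m>0$. This says that $b^{2m}=(b')^{2m}$. Hence $b=b'$. ∎

We can now prove the main result.

**Theorem 2.4.** *For all half twists $a,b\in B_n$, we have $\phi_a(x_b)\ge0$ in $K$. Equality holds if and only if $a$ and $b$ are distinct and commute, that is, if and only if their arcs can be made disjoint.*

*Proof.* After conjugating, we may assume that $a=\sigma_k$. Put $v=x_b$, and decompose $v$ as in (1.7). For every integer $m$,
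$$
\sigma_k^{-m}v=(tq^2)^{-m}\phi_k(v)\,x_k+v'+(-q)^{-m}v''. \tag{$\dagger$}
$$

Suppose first that $\phi_k(v)\ne0$. The valuations of the last two terms of $(\dagger)$ do not depend on $m$, while that of the first tends to $-\infty$ as $m\to\infty$. So for large $m$, the leading coefficient of $\sigma_k^{-m}v$ is a real multiple of $x_k$ with the same sign as $\phi_k(v)$. Lemma 2.1 gives $\phi_k(v)>0$.

Suppose next that $\phi_k(v)=0$. For each $g\in B_n$, we have
$$g\sigma_k^{-m}v=gv'+(-q)^{-m}gv''.$$
We claim that $\operatorname{val}(gv'')>\operatorname{val}(gv')$. If not, then $gv''\ne0$. Let $d$ be its valuation, and choose a coordinate in which the coefficient of $t^d$ in $gv''$ is a real number $\mu\ne0$. In that coordinate, the coefficient of $t^d$ in $g\sigma_k^{-m}v$ has the form $\lambda+(-q)^{-m}\mu$, with $\lambda\in\mathbb R$ independent of $m$. Since $0<q<1$, this number is negative for some $m$. As $g\sigma_k^{-m}v$ has no terms of degree less than $d$, this contradicts Lemma 2.1. The claim follows.

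By the claim, each of the vectors $\sigma_k^{-m}v$ is equivalent to $v'$. In particular, $x_b$ is equivalent to $a^{-1}x_b$, which is a multiple of $x_{a^{-1}ba}$. Lemma 2.3 gives $a^{-1}ba=b$. Also $a\ne b$, since $\phi_a(x_a)\ne0$.

Conversely, suppose that $a$ and $b$ are distinct and commute. Their arcs are then disjoint, so the pair $(a,b)$ is conjugate to $(\sigma_1,\sigma_3)$. Since $\sigma_1x_3=x_3$, we have $\phi_1(x_3)=0$. ∎

**Example 2.5.** Let $n=3$ and $\tau=tq^2$. Evaluating the identity $\phi_1\circ\sigma_1=\tau\phi_1$ on $x_{13}$ and $x_{23}$ gives
$$
\tau\phi_1(x_{13})=q\phi_1(x_{23})+tq(q-1),\qquad
\tau\phi_1(x_{23})=\phi_1(x_{13})+(1-q)\phi_1(x_{23}).
$$
Hence
$$
\phi_1(x_{23})=\frac{tq(1-q)}{(1-\tau)(q+\tau)}>0,\qquad
\phi_1(x_{13})=-(1-q-\tau)\,\phi_1(x_{23})<0.
$$
So $\phi_1$ is negative on one of Krammer's basis vectors. The positivity in Theorem 2.4 is special to the vectors attached to arcs.

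## 3. Some Consequences

In this section, we describe the invariant cone. Let $C\subset V$ be the set of finite linear combinations of the vectors $x_a$, with nonnegative coefficients in $K$.

**Theorem 3.1.** *The cone $C$ is $B_n$-invariant, spans $V$, and satisfies $C\cap(-C)=0$. The map $a\mapsto K_{\ge0}\,x_a$ is a $B_n$-equivariant bijection from the set of half twists to the set of extreme rays of $C$. Each form $\phi_a$ is nonnegative on $C$, and the face $C\cap\ker\phi_a$ is generated by the vectors of the arcs disjoint from the arc of $a$.*

*Proof.* Invariance and equivariance follow from the definitions. By Lemma 2.1, leading coefficients cannot cancel in a nonempty sum $\sum c_ix_{b_i}$ with all $c_i>0$. So such a sum is nonzero, and
$$
\operatorname{val}\Big(\sum c_ix_{b_i}\Big)=\min_i\operatorname{val}(c_ix_{b_i}). \tag{$\ddagger$}
$$
This shows that $C\cap(-C)=0$.

The span of $C$ is $B_n$-invariant and contains each $x_{i,i+1}$. The formula for $\sigma_kx_{ik}$ shows, by induction on $j-i$, that it contains each $x_{ij}$.

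Every extreme ray of $C$ is spanned by one of the generators $x_a$. By Lemma 2.3, distinct half twists give distinct rays. To see that each of these rays is extreme, suppose that $x_a=\sum c_ix_{b_i}$ with all $c_i>0$. Apply $a^m$ to both sides. The valuation of $a^mx_a$ tends to infinity with $m$. By $(\ddagger)$, so does that of each $a^mx_{b_i}$. Thus $x_{b_i}$ has no component in the eigenspaces of $a$ for the eigenvalues $1$ and $-q$. It is therefore a multiple of $x_a$.

The last sentence follows from Theorem 2.4. ∎

This yields a strengthening of the faithfulness of $\rho$.

**Corollary 3.2.** *Suppose that $\rho(g)=\sum c_i\rho(h_i)$, where $g,h_i\in B_n$ and all $c_i>0$ in $K$. Then each $g^{-1}h_i$ is central in $B_n$.*

*Proof.* For each half twist $a$, we have $x_a=\sum c_i\,g^{-1}h_ix_a$. By Theorem 3.1, each $g^{-1}h_i$ fixes the ray of $x_a$, and so commutes with $a$. The half twists generate $B_n$. ∎

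**Remark 3.3.** The pairing $\phi_a(x_b)$ is a rational function of $t$. By Theorem 2.4, for each noncommuting pair $a,b$ it is positive on some real interval $0<t<t_0(a,b)$. We have not proved that $t_0$ can be chosen independently of the pair.

Suppose that it can, for a value of $q$ which is a unit in a totally real cubic field $E\subset\mathbb R$. Choose $t$ to be a sufficiently small positive unit of $E$. Let $g$ lie in the kernel of the specialized representation. Then $\phi_a(gx_b)=0$ whenever the arcs of $a$ and $b$ are disjoint. So $g$ carries the arc of $b$ to an arc which equals, or misses, every arc disjoint from that of $b$. For $n\ge5$, this forces $g$ to fix every arc, so $g$ is central. The center acts faithfully, since $t^2q^{2n}<1$.

Restriction of scalars would then embed $B_n$ in $\mathrm{GL}\big(3\binom n2,\mathbb Z\big)$. The proof of Theorem 2.4 gives no such uniformity, as it controls only lowest coefficients.

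## 4. A Generalized Burau Representation

In this section, we settle the question of faithfulness for the representation considered in [4, Remark 5.4].

**4.1.** Let $\Lambda=\mathbb Z[t^{\pm1}]$, and write $P_{\ell+2,\ell}=F_{\ell+1}\rtimes F_\ell$. Consider the homomorphism $P_{\ell+2,\ell}\to\langle t\rangle$ sending each $A_{i,\ell+2}$ to $t$ and each $A_{i,\ell+1}$ to $1$. It is invariant under conjugation by $B_\ell$. The representation $\bar\beta^1_{\ell,2,2}$ is the resulting action of $B_\ell$ on $H_2(P_{\ell+2,\ell};\Lambda)$, see [4, 4.12 and 5.1].

This module is the top homology of a complex of free $\Lambda$-modules, so it is torsion free. We may therefore extend scalars to $\mathbb Q(t)$ without changing the kernel. The Hochschild–Serre spectral sequence then identifies the representation with $H_1(F_\ell;W)$, where $W=H_1(F_{\ell+1};\mathbb Q(t))$ is the $\ell$-dimensional reduced Burau representation of $B_{\ell+1}$.

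The first step of the next proof is a direct sum decomposition. A decomposition of this type is noted in [4, Example 5.9].

**Theorem 4.2.** *The representation $\bar\beta^1_{\ell,2,2}$ is not faithful for $\ell\ge6$.*

*Proof.* Put $y_i=A_{i,\ell+1}$, so that $F_\ell=\langle y_1,\dots,y_\ell\rangle$. Then
$$
H_1(F_\ell;W)=\Big\{(w_i)\in W^\ell\ \Big|\ \sum(y_i-1)w_i=0\Big\}.
$$
The product $y_1\cdots y_\ell$ is the full twist on $\ell+1$ strings times the inverse of the full twist on the first $\ell$ strings. Up to replacing $t$ by $t^{-1}$, its eigenvalues on $W$ are $t$ and $t^{\ell+1}$. So $H_0(F_\ell;W)=0$, and $\dim H_1(F_\ell;W)=\ell(\ell-1)$.

Each $y_i$ is the square of a half twist, so its fixed space $W^{y_i}$ has dimension $\ell-1$. Comparing dimensions, we obtain
$$
H_1(F_\ell;W)=\bigoplus_{i=1}^\ell W^{y_i}.
$$
The $i$th summand is the image of $H_1(\langle y_i\rangle;W)$, and so depends only on the conjugacy class of $y_i$ in $F_\ell$. Consequently $B_\ell$ permutes the summands as it permutes the strings, and $P_\ell$ preserves each of them. Let $N_i$ be the kernel of the action of $P_\ell$ on the $i$th summand. These are normal subgroups of $P_\ell$, and they are conjugate in $B_\ell$.

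Since $\ell-1\ge5$, Bigelow's theorem [1] provides a nontrivial braid $\xi$ in the kernel of the Burau representation of $B_{\ell-1}$. This braid is pure, acts trivially on $W$, and commutes with $y_\ell=\sigma_\ell^2$. Hence $\xi\in N_\ell$. It is not central in $P_\ell$, because it does not involve the last string. So each $N_i$ is noncentral.

The quotient of $P_\ell$ by its center is the pure mapping class group of the sphere with $\ell+1$ punctures, which is torsion free. Every nontrivial normal subgroup of this group contains two independent pseudo-Anosov elements, and so has trivial centralizer, see [6], [9]. Thus, if $N$ and $N'$ are noncentral normal subgroups of $P_\ell$, then $[N,N']\subset N\cap N'$ is noncentral as well. By induction, $N_1\cap\dots\cap N_\ell$ is nontrivial. This intersection lies in the kernel of $\bar\beta^1_{\ell,2,2}$. ∎
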